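\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}

\begin{document}

\title{Uniqueness of gradings up to automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isomorphic connected graded algebras generated in degree one are graded
isomorphic, over any commutative base ring and with no finiteness
assumption. On a finitely generated algebra over a field, all locally
finite gradings, with generators in any degrees, come up to automorphism
from a single multigrading. These results answer questions of Dramburg
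and of Dramburg and Sand{\o}y.
\end{abstract}

\maketitle

\section*{Introduction}

Bell and Zhang \cite[Theorem 0.1]{BZ} proved that a connected graded
algebra, finitely generated in degree one, is determined as a graded
algebra by its underlying algebra. Gaddis \cite{Ga} extended this to
graded quotients of path algebras, and Dramburg \cite{Dr} to locally
finite algebras generated in degrees $0$ and $1$ with semisimple degree
zero part. Dramburg leaves open whether finiteness is needed
\cite[Remark 6.3]{Dr}. For a case in which the conclusion fails, he asks
whether the two gradings can at least be merged into a $\ZZ^2$-grading
\cite[Question 6.6]{Dr}. In this paper we settle both problems.

Algebras are associative and unital over a commutative ring $k$, and
semisimple rings are artinian. Unless another index set is named, a
grading $A_\bullet$ is an $\NN$-grading $A=\bigoplus_{i\geq0}A_i$. It is
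\emph{connected} if $A_0=k$, and \emph{standard} if $A_0$ and $A_1$
generate $A$. When $k$ is a field, it is \emph{locally finite} if every
$A_i$ is finite dimensional. For a finitely generated algebra this just
means that $\dim A_0<\infty$.

\begin{theorem}\label{thmA}
Let $A$ and $B$ be standard graded algebras, not necessarily finitely
generated, and let $f:A\to B$ be an isomorphism of ungraded algebras.
Suppose that $f(A_0)=B_0$, or that $A_0$ and $B_0$ are semisimple. Then
$A\cong B$ as graded algebras.
\end{theorem}

The first alternative always holds for connected algebras. So the words
``finitely'' and ``field'' can be deleted from the theorem of Bell and
Zhang.

Generation in degree one cannot simply be deleted
\cite[Example 1.3]{BZ}, but there is a substitute for the conclusion.
Call two gradings $A_\bullet$ and $B_\bullet$ of one algebra $A$
\emph{compatible} if $A=\bigoplus_{i,j}A_i\cap B_j$.

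\begin{theorem}\label{thmB}
Let $A_\bullet$ and $B_\bullet$ be two gradings of an algebra $A$. Assume
one of the following.
\begin{enumerate}
\item $A_\bullet$ is standard, and $A_0$ and $B_0$ are equal or both
semisimple.
\item $k$ is a field, $A$ is finitely generated, and $A_0$ and $B_0$ are
finite dimensional.
\end{enumerate}
Then there is $\phi\in\Aut(A)$ such that $A_\bullet$ and
$\phi(B_\bullet)$ are compatible.
\end{theorem}

Part (2) answers \cite[Question 6.6]{Dr}, which is the case of two
standard gradings. Thus two connected gradings over a field can be made
compatible if one of them is generated in degree one, or if the algebra
is finitely generated. Example \ref{exInf} shows that this fails for an
infinitely generated algebra with generators in degrees $1$ and $2$.
Part (2) follows from a more precise statement.

\begin{theorem}\label{thmC}
Let $A$ be a finitely generated algebra over a field, and suppose that
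$A$ has a locally finite grading. Then there is a $\ZZ^r$-grading
$A=\bigoplus_\gamma A_{(\gamma)}$ with the following property. For every
$\NN^d$-grading $A=\bigoplus_\delta B_\delta$ whose total grading is
locally finite, there are $\phi\in\Aut(A)$ and a homomorphism
$\lambda:\ZZ^r\to\ZZ^d$ such that
$$\phi(B_\delta)=\bigoplus_{\lambda(\gamma)=\delta}A_{(\gamma)}
\qquad\text{for all }\delta.$$
\end{theorem}

This $\ZZ^r$-grading can be read off from the graded automorphisms of any
one locally finite grading. If $r=1$, the theorem says that a nontrivial
locally finite grading is unique up to an automorphism and a rescaling of
degrees.

In Section \ref{secApp1} we answer two further questions from
\cite{Dr,DS}. In Section \ref{secApp2} we prove the following, which
extends \cite[Theorem 3.1]{BZ}.

\begin{theorem}\label{thmD}
Let $A$, $B$ and $C$ be finitely generated connected graded algebras over
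a field. If $A\otimes C\cong B\otimes C$ as ungraded algebras, then
$A\cong B$ as ungraded algebras.
\end{theorem}

\section{Proof of Theorem \ref{thmA}}

Let $A_\bullet$ and $B_\bullet$ be two gradings of $A$, and let $s$ be a
central indeterminate. Throughout the paper, $\tau$ is the $k[s]$-algebra
endomorphism of $A[s]$ defined by
$$\tau(b)=s^jb\qquad(b\in B_j).$$
At $s=1$ it is the identity, and at $s=0$ it is the projection $\tau_0$
onto $B_0$.

\begin{lemma}\label{lemSS}
Let $R$ be a semisimple algebra and let $\beta$ be a $k[s]$-algebra
endomorphism of $R[s]$ that is the identity at $s=1$. Then $\beta$ is
bijective.
\end{lemma}

\begin{proof}
An idempotent of $R[s]$ that vanishes at $s=1$ is divisible by every
power of $s-1$, so it is zero. If $c_1,\ldots,c_p$ are the primitive
central idempotents of $R$, it follows that $c_j\beta(c_i)=0$ for
$i\neq j$. Hence $\beta(c_i)=c_i$, and we may assume that $R=M_n(D)$ for
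a division ring $D$.

The matrix units $\beta(e_{ij})$ decompose the right module $D[s]^n$ into
$n$ isomorphic summands. Since $D[s]$ is a principal ideal domain, these
are free of rank one. So, after composing $\beta$ with an inner
automorphism, we may assume that $\beta$ fixes every $e_{ij}$ and is
bijective at $s=1$. Then $\beta$ is given entrywise by a $k[s]$-algebra
endomorphism $\theta$ of $D[s]$. As $\theta$ preserves units,
$\theta(D)\subseteq D$. Setting $s=1$ shows that $\theta|_D$ is
bijective, and therefore so is $\beta$.
\end{proof}

The next proof uses the change of generators $a\mapsto a-\pi(a)$, as in
\cite{BZ,Dr}. The new point is to make this change over $k[s]$, where
division by $s-1$ replaces the dimension count.

\begin{lemma}\label{lemTrans}
Under hypothesis {\rm(1)} of Theorem \ref{thmB}, there is
$\phi\in\Aut(A)$ such that $\phi(A_{\geq1})=B_{\geq1}$.
\end{lemma}

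\begin{proof}
Let $\epsilon:A[s]\to A_0[s]$ be the projection, and let $\beta$ be the
restriction of $\epsilon\tau$ to $A_0[s]$. If $A_0=B_0$, then $\beta$ is
the identity. If $A_0$ is semisimple, then $\beta$ is bijective by Lemma
\ref{lemSS}. In both cases $\pi:=\beta^{-1}\epsilon\tau$ is an algebra
retraction of $A[s]$ onto $A_0[s]$. Consider the $A_0[s]$-bimodule
$$V=\{a-\pi(a)\mid a\in A_1[s]\}\subseteq\ker\pi.$$
Put $V^0=A_0[s]$, and let $V^n$ be the span of the products of $n$
elements of $V$. We claim that the projection $V^n\to A_n[s]$ is
bijective.

For $a_1,\ldots,a_n\in A_1[s]$ we have
\begin{equation}\label{E1}\tag{E1.2.1}
(a_1-\pi(a_1))\cdots(a_n-\pi(a_n))\in a_1\cdots a_n+A_{<n}[s].
\end{equation}
Since $A_\bullet$ is standard, the projection is surjective, and its
kernel is $V^n\cap A_{<n}[s]$. Suppose that this kernel contains
$f\neq0$. Write $f=(s-1)^mg$ with $g\in A_{<n}[s]$ and $g(1)\neq0$. From
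$\epsilon\tau(V)=0$ we get $\tau(V^n)\subseteq A_{\geq n}[s]$. Hence
$(s-1)^m\tau(g)\in A_{\geq n}[s]$, and so $\tau(g)\in A_{\geq n}[s]$.
Setting $s=1$ gives $g(1)\in A_{\geq n}\cap A_{<n}=0$, a contradiction.
This proves the claim.

The inverse maps $A_n[s]\to V^n$ define a $k[s]$-linear endomorphism
$\Phi$ of $A[s]$. It is multiplicative by \eqref{E1}, and bijective
because $\Phi-1$ lowers degrees. By construction $\pi\Phi=\epsilon$. Let
$\phi\in\Aut(A)$ be the value of $\Phi$ at $s=0$. Then
$\phi(A_{\geq1})=\ker(\epsilon\tau_0)$.

It remains to see that $\epsilon$ is injective on $B_0$, for then
$\ker(\epsilon\tau_0)=B_{\geq1}$. This is clear if $A_0=B_0$. If $B_0$ is
semisimple, the ideal $B_0\cap A_{\geq1}$ of $B_0$ is generated by an
idempotent, and $A_{\geq1}$ contains no nonzero idempotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Identify $A$ with $B$ by means of $f$, and take $\phi$ from Lemma
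\ref{lemTrans}. Since both gradings are standard,
$$\phi(A_{\geq n})=\phi(A_{\geq1})^n=(B_{\geq1})^n=B_{\geq n}.$$
So $\phi$ induces an isomorphism of graded algebras from
$\bigoplus_nA_{\geq n}/A_{\geq n+1}$ to
$\bigoplus_nB_{\geq n}/B_{\geq n+1}$. These are $A_\bullet$ and
$B_\bullet$.
\end{proof}

It is not enough to assume that $A_0\cong B_0$.

\begin{example}
Grade $k\langle x,y\rangle/(x^2,y^2,xy)$ over a field by
$(\deg x,\deg y)=(0,1)$ and by $(1,0)$. The two gradings $A_\bullet$ and
$B_\bullet$ are standard, and $A_0\cong B_0$. They are not isomorphic,
since $\rad(A_0)A_1=0$ while $\rad(B_0)B_1\neq0$.
\end{example}

\section{Proof of Theorem \ref{thmB}(1)}

Here and in the next section we need to specialize at $s=0$ a family of
automorphisms that has a pole there. The tool is a form of the algebraic
Birkhoff factorization of Atkinson \cite{At} and Connes--Kreimer
\cite{CK}. We include the proof.

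Let $K=K_-\oplus K_+$ be a commutative $k$-algebra, where $K_+$ is a
subalgebra and $K_-$ is a $k$-submodule closed under multiplication. Let
$C$ be a $\ZZ$-graded algebra with $C_n=0$ for $n\ll0$. Call a $K$-linear
endomorphism $u$ of $C\otimes K$ \emph{triangular} if
$(u-1)(C_n)\subseteq C_{<n}\otimes K$ for all $n$. A triangular map $u$
is \emph{regular} if $u(C)\subseteq C\otimes K_+$, and \emph{polar} if
$(u-1)(C)\subseteq C\otimes K_-$. The formula
$u^{-1}=\sum_{i\geq0}(1-u)^i$ shows that the triangular maps form a
group, and that the regular and the polar maps form subgroups. These two
subgroups meet trivially.

\begin{lemma}\label{lemBirk}
Every triangular map $u$ factors uniquely as $u=vw$ with $v$ polar and
$w$ regular. If $u$ is an algebra automorphism, then so are $v$ and $w$.
\end{lemma}

\begin{proof}
Uniqueness is clear. Suppose that $v$ and $w$ have been constructed on
$C_{<n}\otimes K$. For $c\in C_n$, write $v^{-1}(u(c)-c)=y+x$ with
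$y\in C_{<n}\otimes K_-$ and $x\in C_{<n}\otimes K_+$. Put
$v(c)=c+v(y)$ and $w(c)=c+x$. Then $vw(c)=u(c)$, and existence follows
by induction.

If $u$ is multiplicative, then for $a,b\in C$ we have
$$w\big(w^{-1}(a)\,w^{-1}(b)\big)=v^{-1}\big(v(a)\,v(b)\big).$$
The left side lies in $C\otimes K_+$ and the right side lies in
$ab+C\otimes K_-$. So both are equal to $ab$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
By Lemma \ref{lemTrans} we may assume that $A_{\geq1}=B_{\geq1}=:J$. Then
$A_{\geq i}=J^i$ is homogeneous for $B_\bullet$ and is contained in
$B_{\geq i}$. Let $A_{ij}$ be the image of $B_j\cap J^i$ in
$J^i/J^{i+1}\cong A_i$. Then $A=\bigoplus A_{ij}$ is an $\NN^2$-grading,
and $A_{ij}=0$ for $i>j$. The grading $B'_j=\bigoplus_iA_{ij}$ is
compatible with $A_\bullet$, so it suffices to find an automorphism
carrying $B_\bullet$ to $B'_\bullet$.

Fix $N$ and put $C=A/J^N$. Let $\tau_s$ and $\tau'_s$ be the
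automorphisms of $C[s^{\pm1}]$ that multiply the images of $B_j$ and of
$B'_j$, respectively, by $s^j$. They induce the same map on each
$(J^i/J^{i+1})[s^{\pm1}]$, $i<N$. Hence $u(s):=(\tau'_s)^{-1}\tau_s$ is
triangular if we place $A_i$ in degree $-i$. Apply Lemma \ref{lemBirk}
with $K_+=k[s]$ and $K_-=s^{-1}k[s^{-1}]$ to get $u(s)=v(s)w(s)$.

For a second indeterminate $t$ we have
$u(ts)=(\tau'_t)^{-1}u(s)\tau_t$. Thus
$$v(ts)\cdot w(ts)=\big((\tau'_t)^{-1}v(s)\tau'_t\big)\cdot
\big((\tau'_t)^{-1}w(s)\tau_t\big).$$
Over the base ring $k[t^{\pm1}]$, each side is a polar map times a
regular map. Uniqueness gives $w(ts)=(\tau'_t)^{-1}w(s)\tau_t$. At $s=0$
this reads $\tau'_t\,w(0)=w(0)\,\tau_t$. So $w(0)$ is an automorphism of
$C$ that carries the image of $B_j$ onto the image of $B'_j$.

By uniqueness again, the maps $w(0)$ for different $N$ commute with the
quotient maps. For $N>j$, both $B_j$ and $B'_j$ embed in $C$. We
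therefore obtain bijections $B_j\to B'_j$ that do not depend on $N$, and
together they form the required automorphism.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

From now on $k$ is a field. The \emph{graded radicals} of locally finite
gradings $A_\bullet$ and $B_\bullet$ are
$$\fa=\rad(A_0)\oplus A_{\geq1}\qquad\text{and}\qquad
\fb=\rad(B_0)\oplus B_{\geq1}.$$
Recall that a finite dimensional semisimple algebra stays semisimple
under a purely transcendental extension of $k$. The first lemma does not
need finite generation.

\begin{lemma}\label{lemRad}
For any two locally finite gradings of an algebra $A$, there is
$\phi\in\Aut(A)$ such that $\phi(\fb)=\fa$.
\end{lemma}

\begin{proof}
Let $K=k(s)$ and $S=A/\fa$. Write $\epsilon$ for the quotient map
$A\to S$ and for its scalar extensions. Extend $\tau$ to an automorphism
of $A\otimes K$ and put $F^n=\tau^{-1}(A_{\geq n}\otimes K)$. The map
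$A_{<n}[s]\to(A/A_{\geq n})[s]$ induced by $\tau$ is given by a square
matrix over $k[s]$ that is the identity at $s=1$. It is therefore
invertible over $K$, which means that
\begin{equation}\label{E2}\tag{E3.1.1}
A\otimes K=(A_{<n}\otimes K)\oplus F^n\qquad\text{for all }n.
\end{equation}

By the case $n=1$, the map $\epsilon\tau$ sends $A_0\otimes K$ onto the
semisimple algebra $S\otimes K$, so it kills $\rad(A_0)$. Hence
$\epsilon\tau=\beta\epsilon$ on $A_0[s]$ for an endomorphism $\beta$ of
$S[s]$, and $\beta$ is bijective by Lemma \ref{lemSS}. The homomorphism
$$\pi:=\beta^{-1}\epsilon\tau:A[s]\to S[s]$$
agrees with $\epsilon$ on $A_0$. Its value $\pi_0:A\to S$ at $s=0$ is
surjective and kills $B_{\geq1}$, so it kills $\fb$. Thus
$\dim A/\fb\geq\dim A/\fa$. By symmetry equality holds, and so
$\ker\pi_0=\fb$.

For $a\in A_n\otimes K$, let $g(a)$ be the component of $a$ in $F^n$ with
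respect to \eqref{E2}. This defines a triangular map $g$, which is
multiplicative because $F^mF^n\subseteq F^{m+n}$. Since $g$ fixes $A_0$
and $\pi(F^1)=0$, we have $\pi g=\epsilon$. Apply Lemma \ref{lemBirk}
with $K_+=k[s]_{(s)}$ and $K_-=s^{-1}k[s^{-1}]$ to write $g^{-1}=vw$.
Then
$$\pi w^{-1}(a)=\epsilon v(a)\qquad(a\in A).$$
The left side lies in $S\otimes K_+$ and the right side lies in
$\epsilon(a)+S\otimes K_-$. So both are equal to $\epsilon(a)$, that is,
$\pi=\epsilon w$. The value $\phi$ of $w$ at $s=0$ is an automorphism of
$A$ with $\pi_0=\epsilon\phi$. Hence $\phi(\fb)=\fa$.
\end{proof}

\begin{lemma}\label{lemDet}
Let $A$ and $B$ be finitely generated algebras graded by an abelian group
$\Gamma$. Suppose that a homomorphism $\ell:\Gamma\to\ZZ$ turns both
gradings into locally finite $\NN$-gradings. Then, for all large $n$ and
every commutative $k$-algebra $R$, each $\Gamma$-graded $R$-algebra
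isomorphism
$$(A/A_{\geq n})\otimes R\to(B/B_{\geq n})\otimes R$$
lifts uniquely to a $\Gamma$-graded isomorphism
$A\otimes R\to B\otimes R$.
\end{lemma}

\begin{proof}
Choose $N$ so that $A_{\leq N}$ and $B_{\leq N}$ generate $A$ and $B$.
The $\Gamma$-graded linear isomorphisms
$f:A_{\leq N}\otimes R\to B_{\leq N}\otimes R$ are the $R$-points of an
affine $k$-scheme $X$ of finite type, possibly empty. Such an $f$ extends
to an algebra isomorphism if and only if $f$ respects every homogeneous
relation of $A$ and $f^{-1}$ respects every homogeneous relation of $B$.
These conditions are equations in the noetherian ring $k[X]$, so finitely
many relations suffice. Take $n$ larger than $N$ and than the
$\ell$-degrees of these relations.
\end{proof}

In particular, the graded automorphisms of a finitely generated locally
finite algebra form an affine group scheme of finite type. We will use
the theorem of Borel and Tits that \emph{in a smooth connected affine
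group $H$ over any field $k$, any two maximal split tori are conjugate
under $H(k)$} \cite[Theorem C.2.3]{CGP}. Applying the conjugacy of tori
to truncations of an algebra is a familiar device for complete local
rings; see \cite{Ko,Sc}. Lemmas \ref{lemRad} and \ref{lemDet} allow us to
use it for $A$ itself.

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix a locally finite grading $A_\bullet$. Let $G$ be its group scheme of
graded automorphisms, let $T\subseteq G$ be a maximal split torus, and
let $\Gamma\cong\ZZ^r$ be the character group of $T$. We show that the
weight decomposition $A=\bigoplus_{\gamma\in\Gamma}A_{(\gamma)}$ has the
stated property. The cocharacter that defines $A_\bullet$ is central in
$G$, so it factors through $T$. Hence $A_\bullet$ is obtained from the
weight decomposition by a homomorphism $\ell:\Gamma\to\ZZ$.

Given an $\NN^d$-grading as in the theorem, let $B_\bullet$ be its total
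grading. In the group scheme of graded automorphisms of $B_\bullet$,
choose a maximal split torus $T'$ containing the image of
$\mathbb G_m^d$. Denote its character group by $\Gamma'$ and its weight
spaces by $B_{(\gamma)}$. The $\NN^d$-grading is obtained from these by a
homomorphism $\Gamma'\to\ZZ^d$. So it suffices to find $\phi\in\Aut(A)$
and an isomorphism $\iota:\Gamma'\to\Gamma$ such that
$\phi(B_{(\gamma)})=A_{(\iota\gamma)}$ for all $\gamma$.

\emph{Step 1: truncation.} By Lemma \ref{lemRad} we may assume that
$\fa=\fb$. This ideal is homogeneous for $T$. Indeed, if $L$ is the
function field of $T$, then $\rad(A_0)\otimes L$ is the radical of
$A_0\otimes L$, so it is preserved by the generic point of $T$. In the
same way $\fa=\fb$ is homogeneous for $T'$.

Put $C_m=A/\fa^m$. Since $A$ is finitely generated, $C_m$ is finite
dimensional, and its radical is $\fa/\fa^m$. For each $n$ we have
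$\fa^m\subseteq A_{\geq n}\cap B_{\geq n}$ when $m$ is large. Hence there
is $m_0$ such that $T$ and $T'$ act faithfully on $C_m$ for all
$m\geq m_0$.

\emph{Step 2: for large $m$, both $T$ and $T'$ are maximal split tori of
the group scheme $\Aut(C_m)$.} Choose $n$ as in Lemma \ref{lemDet} for
the $\ZZ$-graded algebra $A_\bullet$, so that $G$ is the group scheme of
graded automorphisms of $A/A_{\geq n}$, and so that $A_{<n}$ generates
$A$. Take $m$ with $\fa^m\subseteq A_{\geq n}$. A split torus $T_1$ with
$T\subseteq T_1\subseteq\Aut(C_m)$ commutes with $T$, so it preserves the
grading of $C_m$ induced by $A_\bullet$. It therefore acts on
$A/A_{\geq n}$, and the action is faithful because $C_m$ is generated in
degrees less than $n$. Thus $T\subseteq T_1\subseteq G$, and $T_1=T$. The
same argument applies to $T'$.

\emph{Step 3: conjugation.} Let $m$ be large. The closed subgroup of
$\Aut(C_m)$ generated by $T$ and $T'$ is smooth and connected
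\cite[Proposition 2.2]{Bo}. By Step 2 and the theorem of Borel and Tits,
there is a $k$-algebra automorphism $h_m$ of $C_m$ with
$h_mT'h_m^{-1}=T$. So there is an isomorphism $\iota_m:\Gamma'\to\Gamma$
such that $h_m$ maps the image of $B_{(\gamma)}$ onto the image of
$A_{(\iota_m\gamma)}$.

Since $h_m$ preserves the powers of the radical, it induces an
automorphism of $C_{m_0}$. Hence $\iota_m$ maps the set of $T'$-weights
of $C_{m_0}$ onto its set of $T$-weights. These sets are finite, and the
first generates $\Gamma'$. So there are only finitely many possibilities
for $\iota_m$, and one of them, say $\iota$, occurs for infinitely many
$m$. From now on we consider only these $m$.

\emph{Step 4: lifting.} Each weight space is finite dimensional, so it
embeds in $C_m$ for large $m$. It follows that
$\dim B_{(\gamma)}=\dim A_{(\iota\gamma)}$ for all $\gamma$.
Consequently
$$B'_i=\bigoplus_{\ell(\iota\gamma)=i}B_{(\gamma)}$$
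is a locally finite $\NN$-grading. Identify $\Gamma'$ with $\Gamma$ by
$\iota$, and take $n$ from Lemma \ref{lemDet} for the two resulting
$\Gamma$-gradings of $A$. The ideals $\fa^m$ are homogeneous for both
gradings and have zero intersection. Hence
$\fa^m\subseteq A_{\geq n}\cap B'_{\geq n}$ for large $m$. Then $h_m$
induces a $\Gamma$-graded isomorphism $A/B'_{\geq n}\to A/A_{\geq n}$,
and Lemma \ref{lemDet} lifts it to the required $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
In the preceding proof take $d=1$. Both $A_\bullet$ and
$\phi(B_\bullet)$ are obtained by coarsening the grading
$\bigoplus A_{(\gamma)}$, so they are compatible.
\end{proof}

The assumption on $A_0$ and $B_0$ in Theorem \ref{thmB}(2) is needed, by
an example of Hed\'en \cite[Example 6.7]{Dr}. The next example shows that
finite generation cannot be dropped either, even for connected gradings.

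\begin{example}\label{exInf}
Let $\Lambda=k[z^2,z^3]$. The ideal $L_1=(z^2-1,z^3-1)$ is invertible,
since it defines a smooth point. It is not principal, since a generator
would be a scalar multiple of $z-1$. As $L_1$ is projective on two
generators, the module $M=\Lambda^2$ has two decompositions
$$M=M_1\oplus M_2=L_1\oplus L_2,\qquad M_1\cong M_2\cong\Lambda.$$
Let $U$ be a copy of $\Lambda$ and let $M'$ be a copy of $M$. Put
$\fm=U\oplus M\oplus M'$ and $A=k\oplus\fm$, where the only nonzero
products in $\fm$ are $a\cdot m=(am)'$ for $a\in U$ and $m\in M$. Define
$A_\bullet$ by placing $U$, $M_i$ and $M'_i$ in degrees $1$, $i$ and
$i+1$. Define $B_\bullet$ in the same way from $L_1$ and $L_2$. Both
gradings are connected and generated in degrees $1$ and $2$.

Let $\phi\in\Aut(A)$. It preserves the radical $\fm$, its square $M'$,
and its one-sided annihilators $U\oplus M'$ and $M\oplus M'$. So it
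induces linear bijections $\phi_U$, $\phi_M$ and $\phi_{M'}$ of the three
subquotients, and
$$\phi_{M'}((am)')=(\phi_U(a)\phi_M(m))'.$$
Put $N_j=\phi_M(L_j)$. The formula shows that
$(\Lambda N_j)'=\phi_{M'}(L'_j)$. Hence
$\Lambda N_1\oplus\Lambda N_2=M=N_1\oplus N_2$, and each $N_j$ is a
submodule. The formula also shows that $N_1$ is not cyclic, because $L_1$
is not.

If $A_\bullet$ and $\phi(B_\bullet)$ were compatible, we would have
$M=\bigoplus M_i\cap N_j$. Since the $M_i$ are indecomposable, $N_1$
would be $M_1$ or $M_2$, which are cyclic. So no automorphism makes the
two gradings compatible.
\end{example}

This example is not locally finite. We do not know whether Theorem
\ref{thmB}(2) extends to locally finite gradings of infinitely generated
algebras. In that generality we have proved only Lemma \ref{lemRad}.

\section{Application 1: quivers and cuts}\label{secApp1}

The first consequence answers \cite[Question 6.5]{Dr}, where the gradings
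are assumed to be standard.

\begin{corollary}
Let $A$ and $B$ be locally finite graded algebras that are isomorphic as
ungraded algebras. Then $A/\fa^m\cong B/\fb^m$ for all $m$. In
particular, if $k$ is algebraically closed and the algebras are finitely
generated, then $A/(A_{\geq1})^2$ and $B/(B_{\geq1})^2$ have isomorphic
Gabriel quivers.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma \ref{lemRad}. The Gabriel quiver
of a finite dimensional algebra depends only on its quotient by the
square of the radical. For $A/(A_{\geq1})^2$ this quotient is $A/\fa^2$.
\end{proof}

Dramburg and Sand{\o}y \cite[Section 2]{DS} ask whether a higher
preprojective grading on a Koszul or almost Koszul algebra can be moved
by an automorphism to a \emph{cut}. This means a grading with the
properties listed in the next corollary. Over an algebraically closed
field of characteristic zero, they prove this in the representation
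finite case, and under extra hypotheses, including acyclicity, in the
representation infinite case. Both gradings in their question are
standard and locally finite, so the following gives a positive answer in
general.

\begin{corollary}
Let $A_\bullet$ and $B_\bullet$ be standard locally finite gradings of
$A$, with $A_0$ semisimple. After applying an automorphism to
$B_\bullet$, we have $A_1=E_0\oplus E_1$, where $E_j=A_1\cap B_j$.
Moreover $B_0$ is generated by $A_0$ and $E_0$, and $B_1=B_0E_1B_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmB}(2) we may assume that the gradings are compatible.
Then $A_0\cap B_{\geq1}$ is a nilpotent ideal of $A_0$, so it is zero.
Hence $A_0\subseteq B_0$ and $B_{\geq1}\subseteq A_{\geq1}$. Squaring
gives $B_{\geq2}\subseteq A_{\geq2}$, so $A_1=E_0\oplus E_1$. The other
assertions hold because $A_0$, $E_0$ and $E_1$ generate $A$.
\end{proof}

\section{Application 2: cancellation problem}\label{secApp2}

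Let $\mathcal C$ be the class of finitely generated algebras that admit a
connected grading. Call a member $P\neq k$ of $\mathcal C$
\emph{indecomposable} if it is not isomorphic to a tensor product of two
members different from $k$. The next theorem is a graded counterpart of
the unique factorization theorems of Hauser and M\"uller \cite{HM} for
algebroid spaces and of Sakurai \cite{Sa} for local algebras.

\begin{theorem}\label{thmUF}
Every member of $\mathcal C$ is a finite tensor product of indecomposable
members. The factors are unique up to order and ungraded isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{lemRad}, the integer $\dim\fa/\fa^2$ does not depend on the
choice of connected grading. It is additive under tensor products and
vanishes only for $k$. This gives existence.

Suppose that
$$A=P_1\otimes\cdots\otimes P_d=Q_1\otimes\cdots\otimes Q_e$$
with indecomposable factors. Connected gradings of the factors give an
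$\NN^d$-grading and an $\NN^e$-grading of $A$. By Theorem \ref{thmC},
after applying automorphisms to the two factorizations, we may assume
that both are coarsenings of one grading. The subalgebra $Q_j$ is the sum
of the components whose degrees lie on the $j$th axis of $\NN^e$, so it
is homogeneous for the $\NN^d$-grading. Likewise $P_i$ is the sum of the
components on the $i$th axis of $\NN^d$. A sum of elements of $\NN^d$
lies on that axis if and only if every summand does. This and the
symmetric argument give
$$P_i=\bigotimes_j(P_i\cap Q_j)\qquad\text{and}\qquad
Q_j=\bigotimes_i(P_i\cap Q_j).$$
Each $P_i\cap Q_j$ is connected graded and is a quotient of $Q_j$, so it
belongs to $\mathcal C$. By indecomposability, exactly one factor in each
of these products is different from $k$. This matches each $P_i$ with an
equal $Q_j$, bijectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
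Factor $A$, $B$ and $C$ into indecomposables. By Theorem \ref{thmUF},
each indecomposable occurs equally often in $A\otimes C$ and in
$B\otimes C$. So it occurs equally often in $A$ and in $B$.
\end{proof}

In \cite[Theorem 3.1]{BZ}, the algebra $C$ is a polynomial ring, $A$ and
$B$ are generated in degree one, and $A_1$ contains no nonzero central
element. Theorem \ref{thmD} removes these three restrictions. It keeps
the assumption that $B$ is graded, which in this generality is necessary
by Gupta's counterexample to Zariski cancellation \cite{Gu}.

\end{document}
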